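\documentclass[12pt]{article}
\usepackage{times,a4wide,amsmath,amssymb,amsthm}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}

\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\Ad}{{\mathbb A}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calX}{{\mathcal X}}
\newcommand{\calY}{{\mathcal Y}}
\newcommand{\calZ}{{\mathcal Z}}
\newcommand{\End}{{\rm End}}
\newcommand{\Br}{{\rm Br}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\ol}{\overline}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\title{Infinitely many Atkin-Lehner quotients $X^{pq}/w_q$\\
violate the Hasse principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
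For every prime $p\equiv\pm3 \bmod 8$, we show that the quotient of the
Shimura curve of discriminant $2p$ by the involution $w_2$ has points over
all completions of $\QQ$. For all but finitely many such $p$ it has no
rational point, and this is explained by the Brauer-Manin obstruction. More
generally, the Brauer-Manin set of $X^{pq}/w_q$ is empty whenever
$q\leq p^{1-\varepsilon}$ and $p$ is large in terms of $\varepsilon$. We also
obtain infinitely many counterexamples to the Hasse principle over every
number field of odd degree or odd discriminant.
\end{abstract}

\section{Introduction.}

Let $B_D$ be the indefinite quaternion algebra over $\QQ$ of discriminant
$D>1$. Let $X^D$ be the Shimura curve attached to a maximal order of $B_D$,
and let $w_m$, for $m\mid D$, be its Atkin-Lehner involutions. Two questions
have driven the study of rational points on the curves $X^D/w_m$. One is
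Coleman's finiteness conjecture for endomorphism algebras, since abelian
surfaces of $\GL_2$-type with potential quaternionic multiplication give such
points (see \cite{BFGR}). The other, which is our subject, is the Hasse
principle. These curves have arbitrarily large genus and can be studied
without equations. They are therefore a natural place to test whether the
Brauer-Manin obstruction accounts for the absence of rational points.

We consider $X=X^{pq}/w_q$, where $p$ is an odd prime and $q\neq p$ is any
prime. Write $\Ad_K$ for the ad\`eles of a number field $K$, and
$X(\Ad_K)^{\Br}$ for the set of adelic points orthogonal to $\Br(X_K)$. This
set contains $X(K)$. Building on work of Jordan, Livn\'e and Ogg, the
following criterion was obtained by Rotger, Skorobogatov and Yafaev
(\cite{RSY}, Theorem 3.1, with Lemma 1.2 and Corollary 2.2).

\begin{thm}\label{rsy}
The set $X(\Ad_\QQ)$ is non-empty if and only if the following hold:
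\begin{enumerate}
\item $\leg{q}{p}=-1$;
\item either $\leg{-q}{p}=1$ and $q$ does not split in $\QQ(\sqrt{-p})$, or
$p\equiv1$ and $q\not\equiv1 \bmod 4$;
\item for every prime $\ell\nmid pq$, some imaginary quadratic field which
splits $B_{pq}$ contains an algebraic integer of norm $\ell$ or $q\ell$.
\end{enumerate}
\end{thm}

The same authors showed that $X^{23\cdot107}/w_{107}$ violates the Hasse
principle, but left open whether the Brauer-Manin obstruction is responsible.
Infinite families without rational points came later. For $p\equiv3\bmod4$
there are results of Rotger \cite{Rotger} and of de Vera-Piquero and Rotger
\cite{dVR}, which use Galois representations. For $p\equiv1\bmod4$, Parent
and Yafaev \cite{PY} used the winding quotient to treat $q=251$ and all large
$p$ in certain congruence classes. Gillibert \cite{Gillibert} extended their
method to general $q$, with $p$ large in terms of $q$, proving that all
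rational points are special.

None of this gives infinitely many counterexamples to the Hasse principle, a
problem singled out as difficult in \cite{PY}, section 6. The obstacle is
condition 3. Weil's bound gives it only when $\ell$ exceeds roughly the square
of the genus, and the smaller primes have been checked by computer, one curve
at a time. The infinite families of Clark and Stankewicz \cite{CS} are of a
different kind, as they consist of twists of one fixed curve. Our main result
solves the problem.

\begin{thm}\label{main}
The curve $X^{2p}/w_2$ has points over every completion of $\QQ$ if and only
if $p\equiv\pm3\bmod8$. For all but finitely many of these primes it is a
counterexample to the Hasse principle, accounted for by the Brauer-Manin
obstruction.
\end{thm}

The global half of this statement is a case of Theorem \ref{general}:
$X(\Ad_\QQ)^{\Br}$ is empty as soon as $q\leq p^{1-\varepsilon}$ and $p$ is
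large in terms of $\varepsilon$. That theorem needs no congruence conditions.
It recovers the conclusions of \cite{PY} and \cite{Gillibert} for large $p$
without using the $L$-functions of modular forms. Its constant is
ineffective, but section 6 gives an entirely explicit family, beginning with
$p=59,61,83,101$, as well as families over other number fields.

These results fall short of the general problem in two respects. For odd $q$
we do not prove that infinitely many of the curves $X$ have adelic points. We
also prove nothing about $X^D/w_D$, which would be needed for Coleman's
conjecture. Proofs of very general diophantine finiteness conjectures have
recently been announced (see the account in \cite{Turcas}, section 1.4). We do
not use them, and statements of that kind do not concern local points or
Brauer-Manin sets.

\subsection{The strategy.}
The Shimura covering at $p$ gives a cyclic \'etale covering of $X$ whose
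degree divides $p+1$. Its use goes back to Jordan \cite{Jordan}. It was
interpreted as a descent by Skorobogatov and Yafaev \cite{SY}, \cite{Sko}, and
applied to Atkin-Lehner quotients with $p\equiv3\bmod4$ in \cite{dVR}. In
sections 2 and 3 we set it up in a form which allows $w_q$ to have fixed
points.

Call $\ell$ critical if the two obvious candidates in condition 3, namely
$\sqrt{-\ell}$ and $\sqrt{-q\ell}$, both fail. If the Brauer-Manin set is not
empty, reciprocity imposes a congruence modulo $p$ on every critical prime.
The usual way to continue is to look for a very small critical prime, but we
cannot produce one for every $p$. We observe instead that the congruence makes
the critical primes \emph{sparse}, almost up to $p^2$. In that range, counting
ideals in $\QQ(\sqrt q,\sqrt{-p})$ shows that they are not sparse (sections 4
and 5). Comparable uses of Siegel's theorem occur in the Linnik-Vinogradov
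bound for the least prime quadratic residue and in Goldfeld's appendix to
\cite{Mazur}.

For the local points, the idea is to attach to each $\ell$ a \emph{pair} of
fields $\QQ(\sqrt{-k})$ and $\QQ(\sqrt{-2k})$, independent of $p$, each
containing an integer of norm $\ell$ or $2\ell$. A prime $p\equiv\pm3\bmod8$
cannot split in both. The pair comes from reduction theory in $\ZZ[\sqrt2]$
(section 6).

\section{Abelian surfaces with quaternionic multiplication.}

Put $D=pq$ and $B=B_D$, and fix a maximal order $\calO$ of $B$. For $r\mid D$
prime, let $I_r$ be the two-sided ideal with $I_r^2=r\calO$. We identify
$\calO/I_p$ with $\FF_{p^2}$. Recall that a quadratic field splits $B$ if and
only if neither $p$ nor $q$ splits in it.

By a QM surface we mean an abelian surface $A$ with an action of $\calO$,
which in characteristic $q$ is required to be special in the sense of Drinfeld
(see \cite{BC}, part III). We never work in characteristic $p$. Over an
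algebraically closed field, the Tate module $T_pA$ is free of rank one over
$\calO\otimes\ZZ_p$. Hence $A[I_p]$ is a line over $\FF_{p^2}$, and the ring
$R=\End_\calO(A)$ acts on it through a homomorphism
$$\rho\colon R\to\FF_{p^2}.$$

\begin{lem}\label{endo}
Let $A$ be a QM surface over an algebraically closed field.
\begin{enumerate}
\item The algebra $R\otimes\QQ$ is $\QQ$, an imaginary quadratic field or a
definite quaternion algebra. For $\alpha\in R$ one has
$\deg\alpha=(\alpha\ol\alpha)^2$ and $\rho(\ol\alpha)=\rho(\alpha)^p$.
\item If the characteristic is not $q$ and $\alpha\in R\setminus\ZZ$, then
$\QQ(\alpha)$ splits $B$.
\item If the characteristic is a prime $\ell\nmid D$, then either $A$ is
ordinary, or $A$ is supersingular and $R\otimes\QQ_\ell$ is a division
algebra.
\end{enumerate}
\end{lem}

\begin{proof}
The algebra $\End(A)\otimes\QQ$ contains $B$. By the classification of
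endomorphism algebras of abelian surfaces, it is $B$, or $M_2(F)$ with $F$
imaginary quadratic, or $M_2(H)$. In the last case $A$ is supersingular of
characteristic $\ell$, and $H$ is the quaternion algebra ramified at $\ell$
and $\infty$. The commutant of $B$ is respectively $\QQ$, $F$, or the
quaternion algebra Brauer equivalent to $B\otimes H$. This last algebra is
definite, and it is ramified at $\ell$ if $\ell\nmid D$.

Let $r\mid D$ be a prime different from the characteristic. The action on
$T_rA$ embeds $R\otimes\ZZ_r$ in $(\calO\otimes\ZZ_r)^{\rm op}$, the maximal
order of a division algebra. Thus $\QQ(\alpha)\otimes\QQ_r$ is a field, which
proves 2. Taking $r=p$ gives the formulae in 1: the determinant on $T_pA$ is
the square of the reduced norm, and conjugation induces the Frobenius on
$\calO/I_p$.

Finally, if the characteristic is $\ell\nmid D$, then
$\calO/\ell\calO\simeq M_2(\FF_\ell)$ acts on the geometric points of
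$A[\ell]$. The $\ell$-rank is therefore $2$ or $0$, which gives 3.
\end{proof}

The group $C=\FF_{p^2}^\times/\FF_p^\times$ permutes the subgroups of order
$p$ of $A[I_p]$ simply transitively. We identify $C$ with the group of
$(p+1)$-th roots of unity in $\FF_{p^2}$ by $a\mapsto a^{1-p}$. By Lemma
\ref{endo}, an element $\alpha\in R$ of degree prime to $p$ acts on these
subgroups as
$$c(\alpha):=\rho(\alpha)/\rho(\ol\alpha)\in C.$$

\section{The Shimura covering of the quotient.}

Let $\calY$ be the coarse moduli scheme over $\ZZ[1/p]$ of pairs $(A,L)$,
where $A$ is a QM surface and $L\subset A[I_p]$ is a subgroup of order $p$. It
is finite over Drinfeld's projective model of $X^D$ (\cite{BC}, part III), and
so is projective. The group $C$ acts on $\calY$ through its action on $L$. The
rule
$$w_q(A,L)=(A/A[I_q],\ \mbox{image of }L)$$
lifts the Atkin-Lehner involution. This lift commutes with $C$, and it is an
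involution because $I_q^2=q\calO$ and $qL=L$. Writing $C[12]$ for the
$12$-torsion of $C$, set
$$G=C/C[12],\qquad \calZ=\calY/(C[12]\times\langle w_q\rangle),\qquad
\calX=\calZ/G.$$
Then $\calX$ is a proper model of $X$ over $\ZZ[1/p]$.

\begin{prop}\label{torsor}
The morphism $\calZ\to\calX$ is an \'etale torsor under $G$.
\end{prop}

\begin{proof}
It suffices to show that $G$ acts freely on geometric points. Suppose that
$(A,cL)$ is isomorphic to $(A,L)$ or to $w_q(A,L)$, for some $c\in C$. We must
prove that $c^{12}=1$.

We have $c=c(\alpha)$ for some $\alpha\in R$ whose kernel is $0$ or $A[I_q]$.
In the first case $\alpha/\ol\alpha=\alpha^2$ is a unit of $R$. In the second
case the kernel of $\alpha^2$ is $A[I_q^2]=A[q]$. Hence $\alpha\ol\alpha=q$,
and $\alpha/\ol\alpha=\alpha^2/q$ is again a unit. By Lemma \ref{endo}, the
order of a unit of $R$ divides $4$ or $6$.
\end{proof}

Let $K$ be a number field, $v$ a place of $K$, and $P_v\in X(K_v)$. The fibre
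of $\calZ$ at $P_v$ defines a $G$-valued character of the Galois group of
$K_v$. By local class field theory we regard it as a character
$$\psi_v\colon K_v^\times\to G,$$
with uniformizers corresponding to arithmetic Frobenius elements. As $\calX$
is proper, Proposition \ref{torsor} shows that $\psi_v$ is unramified at every
finite place $v\nmid p$, including the places above $q$.

\begin{lem}\label{frob}
Suppose that $v$ has residue field $\FF_{\ell^f}$ with $\ell\nmid D$. There
are a QM surface $A_v$ over $\ol\FF_\ell$ and an element
$\pi_v\in\End_\calO(A_v)$, of norm $\ell^f$ or $q\ell^f$, such that $\psi_v$
maps a uniformizer to the class of $c(\pi_v)$. If $A_v$ is ordinary, the trace
of $\pi_v$ is prime to $\ell$.
\end{lem}

\begin{proof}
Choose $(A,L)\in\calY(\ol\FF_\ell)$ above the reduction of $P_v$, and put
$A_v=A$. The conjugate of this pair by the Frobenius of $\FF_{\ell^f}$ is
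$(A',F(L))$, where $F\colon A\to A'=A^{(\ell^f)}$ is the relative Frobenius.
The two pairs have the same image in $\calX$. So there is an $\calO$-linear
isogeny $\beta\colon A'\to A$ with kernel $0$ or $A'[I_q]$.

Put $\pi_v=\beta\circ F$. Its degree is $\ell^{2f}$ or $q^2\ell^{2f}$. The
pairs $(A',F(L))$ and $(A,\pi_vL)$ have the same image in $\calZ$, so
Frobenius acts on the fibre as $c(\pi_v)$.

Both $F$ and $\beta$ are injective on geometric points of order $\ell$. If $A$
is ordinary, such points exist, so $\pi_v^2$ is not divisible by $\ell$. Since
$\ell$ divides the norm of $\pi_v$, it cannot divide the trace.
\end{proof}

\begin{prop}\label{recip}
Let $(P_v)\in X(\Ad_K)^{\Br}$. Let $a\in K^\times$ be a unit at the places
above $q$, and assume that its image in $K_v$ lies in $\ZZ_p^\times$ for every
$v\mid p$. Then
$$\prod_{v\nmid D\infty}c(\pi_v)^{24\,v(a)}=1,$$
where $v(a)$ is the normalized valuation of $a$.
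\end{prop}

\begin{proof}
Choose an embedding $\chi\colon G\to\QQ/\ZZ$. The torsor $\calZ$, the
character $\chi$ and the element $a$ define a cyclic algebra in $\Br(X_K)$. Up
to a sign independent of $v$, its invariant at $P_v$ is $\chi(\psi_v(a))$.
Hence $\prod_v\psi_v(a)=1$ in $G$.

The factors above $q$ are trivial, and the archimedean ones have order at most
$2$. The factors above $p$ also have order at most $2$, because a quotient of
$\ZZ_p^\times$ killed by $p+1$ is killed by $\gcd(p-1,p+1)=2$. By Lemma
\ref{frob}, the product of the $c(\pi_v)^{2v(a)}$ therefore lies in $C[12]$.
\end{proof}

We say that a prime $\ell\geq5$ not dividing $D$ is \emph{critical} if neither
$\QQ(\sqrt{-\ell})$ nor $\QQ(\sqrt{-q\ell})$ splits $B$.

\begin{cor}\label{cong}
Assume that $X(\Ad_\QQ)^{\Br}\neq\emptyset$, and let $\ell$ be critical. Then
there are an integer $k$ of the form $s^2$ or $qs^2$, with $0<k<4\ell$, and an
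element $\zeta\in\FF_{p^2}$ with $\zeta^{24}=\zeta^{p+1}=1$, such that
$$k\equiv(2+\zeta+\zeta^{-1})\,\ell \pmod p.$$
\end{cor}

\begin{proof}
Apply Proposition \ref{recip} to $a=\ell$. Put $\pi=\pi_\ell$ and
$\zeta=c(\pi)$, and let $t$ and $n$ be the trace and norm of $\pi$. As $n$ is
not a square, $\QQ(\pi)$ is an imaginary quadratic field, and it splits $B$.
Thus $t^2<4n$, and $t\neq0$ because $\ell$ is critical. If $n=q\ell$ then
$q\mid t$, since otherwise $q$ would split in $\QQ(\pi)$. Take $k=t^2\ell/n$
and use the identity $t^2/n=2+\pi/\ol\pi+\ol\pi/\pi$.
\end{proof}

\section{A supply of critical primes.}

Let $S$ be the set of primes $\ell\geq5$ such that
$$\ell\equiv3\bmod4,\qquad\leg{q}{\ell}=1,\qquad\leg{p}{\ell}=-1.$$

\begin{lem}\label{critical}
If $\leg qp=-1$, every prime in $S$ is critical.
\end{lem}

\begin{proof}
Let $\ell\in S$. By quadratic reciprocity $q$ splits in $\QQ(\sqrt{-\ell})$.
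(For $q=2$, the conditions give $\ell\equiv7\bmod8$.) Moreover
$\leg{-q\ell}{p}=\leg qp\leg p\ell=1$, so $p$ splits in $\QQ(\sqrt{-q\ell})$.
\end{proof}

\begin{prop}\label{many}
Let $0<\varepsilon<1$, assume $q\leq p^{1-\varepsilon}$, and put
$x=p^{2-\varepsilon/2}$. If $p$ is large enough in terms of $\varepsilon$,
then
$$\sum_{\ell\in S,\ \ell\leq x}\frac1\ell\gg_\varepsilon p^{-\varepsilon/100}.$$
\end{prop}

\begin{proof}
Let $r(n)$ be the number of integral ideals of norm $n$ in
$E=\QQ(\sqrt q,\sqrt{-p})$. Suppose that $n\equiv3\bmod4$ is prime to $6pq$
and that $r(n)\neq0$. Some prime $\ell\equiv3\bmod4$ divides $n$ to an odd
power. This prime has residue degree one in $E$, so
$\leg q\ell=\leg{-p}\ell=1$ and $\ell\in S$. It is therefore enough to find
many such $n$.

Write $\chi_d$ for the character of $\QQ(\sqrt d)$. The Dirichlet series with
coefficients $r(n)$ and $\chi_{-1}(n)r(n)$, restricted to $n$ prime to $6pq$,
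are
$$\zeta(s)L(s,\chi_q)L(s,\chi_{-p})L(s,\chi_{-pq})
\quad\mbox{and}\quad
L(s,\chi_{-1})L(s,\chi_{-q})L(s,\chi_p)L(s,\chi_{pq})$$
with the Euler factors at $2,3,p,q$ removed. For ${\rm Re}(s)\geq1/2$, those
factors are bounded above and below in absolute value by absolute constants.

Put $\delta=\varepsilon/400$. The second series is entire. The first has a
simple pole at $s=1$, whose residue $\kappa$ is $\gg_\varepsilon p^{-2\delta}$
by Siegel's theorem. In each series the product of the conductors is
$O((pq)^2)$. By the convexity bound, both series are therefore
$O_\varepsilon((pq)^{1/2}p^{2\delta}|s|^2)$ on the line ${\rm Re}(s)=1/2$. (See
\cite{IK}, chapter 5, for both results.)

Fix a non-zero smooth function $W\geq0$ supported in $[1/2,1]$. Mellin
inversion and a shift of the contour to ${\rm Re}(s)=1/2$ give
$$\Sigma:=\sum_{\substack{n\equiv3\bmod4\\ (n,6pq)=1}}r(n)W(n/x)
=\frac{\kappa x}{2}\int W+O_\varepsilon\big((pqx)^{1/2}p^{2\delta}\big).$$
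Since $pq\leq xp^{-\varepsilon/2}$, the error term is
$O_\varepsilon(xp^{2\delta-\varepsilon/4})$. Hence
$\Sigma\gg_\varepsilon xp^{-2\delta}$ for $p$ large.

On the other hand, the divisor bound gives $r(n)\ll_\varepsilon p^{2\delta}$
for $n\leq x$, and every $n$ contributing to $\Sigma$ has a prime factor in
$S$. Thus $\Sigma\ll_\varepsilon p^{2\delta}\sum_{\ell\in S,\,\ell\leq x}x/\ell$.
The proposition follows, as $4\delta=\varepsilon/100$.
\end{proof}

\section{The general obstruction.}

We now play Corollary \ref{cong} against Proposition \ref{many}.

\begin{thm}\label{general}
For every $0<\varepsilon<1$ there is a constant $p_0(\varepsilon)$ with the
following property. If $p\geq p_0(\varepsilon)$ and $q\leq p^{1-\varepsilon}$
are primes and $X=X^{pq}/w_q$, then $X(\Ad_\QQ)^{\Br}=\emptyset$. In
particular $X(\QQ)=\emptyset$.
\end{thm}

\begin{proof}
Suppose that $X(\Ad_\QQ)^{\Br}\neq\emptyset$. Then $\leg qp=-1$ by Theorem
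\ref{rsy}. By Lemma \ref{critical}, each $\ell\in S$ therefore comes with a
pair $(k,\zeta)$ as in Corollary \ref{cong}.

We first show that $S$ has no small elements. The monic polynomial
$$\Phi(U)=\prod_{\xi\in{\mathbb C},\ \xi^{24}=1}(U-2-\xi-\xi^{-1})\in\ZZ[U]$$
has all its roots in $[0,4]$. The rational number $k/\ell$ lies in $(0,4)$. It
is not an integer, since $\ell\mid k$ would give $k\geq\ell^2>4\ell$. So
$\ell^{24}\Phi(k/\ell)$ is a non-zero integer of absolute value at most
$(4\ell)^{24}$. It is divisible by $p$, whence
\begin{equation}\label{small}
\ell\geq p^{1/24}/4\qquad\mbox{for all }\ell\in S.
\end{equation}

Next we show that $S$ is sparse. Put $x=p^{2-\varepsilon/2}$, which is less
than $p^2/4$ for large $p$, and let $y\leq x$. For $\ell\leq y$ we have
$k=s^2$ or $qs^2$ with $0<s<2\sqrt y<p$. There are thus at most $96\sqrt y$
possible pairs $(k,\zeta)$. Moreover $p\nmid k$, so $2+\zeta+\zeta^{-1}\neq0$,
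and the pair determines $\ell$ modulo $p$. Therefore
\begin{equation}\label{sparse}
{\rm card}\{\ell\in S:\ell\leq y\}\leq96\sqrt y\,(1+y/p).
\end{equation}

Summing over dyadic intervals, we deduce from (\ref{small}) and
(\ref{sparse}) that
$$\sum_{\ell\in S,\ \ell\leq x}\frac1\ell\ll p^{-1/48}+\frac{\sqrt x}{p}
=p^{-1/48}+p^{-\varepsilon/4}.$$
For $p$ large this contradicts Proposition \ref{many}.
\end{proof}

When one small critical prime is known, the obstruction is effective, and it
persists over extensions of odd degree. Compare Arai's work \cite{Arai} on the
curves $X^D$ over fields of higher degree.

\begin{prop}\label{odd}
Let $\ell$ be critical and let $K$ be a number field of odd degree $d$. If
$p>(2\ell^{24d})^{2^d}$, then $X(\Ad_K)^{\Br}=\emptyset$.
\end{prop}

\begin{proof}
Suppose that $(P_v)\in X(\Ad_K)^{\Br}$. For $v\mid\ell$, let $e_v$ and $f_v$
be the ramification index and the residue degree, and let $t_v$ and $n_v$ be
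the trace and norm of $\pi_v$. Fix a prime $\mathfrak p$ of $\ol\QQ$ above $p$
and an embedding of $\FF_{p^2}$ in its residue field. Embed each $\QQ(\pi_v)$
in $\ol\QQ$ so that $\pi_v$ reduces to $\rho(\pi_v)$. Put
$$\gamma_v=\pi_v/\ol\pi_v,\qquad\gamma=\prod_{v\mid\ell}\gamma_v^{24e_v}.$$
Proposition \ref{recip} with $a=\ell$ says that $\gamma\equiv1\bmod\mathfrak p$.

The number $\ell^{f_v}\gamma_v$ is $\pi_v^2$ or $\pi_v^2/q$. It is an
algebraic integer, because $q\mid n_v$ implies $q\mid t_v$. Hence
$\ell^{24d}(\gamma-1)$ is an algebraic integer of degree at most $2^d$, all of
whose conjugates have absolute value at most $2\ell^{24d}$. Its norm is
divisible by $p$, so the hypothesis on $p$ forces $\gamma=1$.

Fix a valuation of $\ol\QQ$ above $\ell$, taking the value $1$ on $\ell$. If
$A_v$ is ordinary, $\gamma_v$ has valuation $\pm f_v$ by Lemma \ref{frob}. If
$A_v$ is supersingular, $\QQ(\pi_v)$ has a single prime above $\ell$ by Lemma
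\ref{endo}, and $\gamma_v$ is a unit there. So $\gamma=1$ gives
$\sum\pm e_vf_v=0$, the sum being over the ordinary places. These places thus
have even total degree. As $d$ is odd, some supersingular place $v$ has $f_v$
odd.

For this place, $\gamma_v$ is an algebraic integer, so
$t_v^2/n_v=2+\gamma_v+\ol\gamma_v$ is an integer between $0$ and $4$. Since
$\ell\geq5$ divides $n_v$ to an odd power, we get $t_v=0$. Then $\QQ(\pi_v)$
is $\QQ(\sqrt{-\ell})$ or $\QQ(\sqrt{-q\ell})$, and it splits $B$. This is
impossible because $\ell$ is critical.
\end{proof}

\section{Explicit counterexamples to the Hasse principle.}

We now take $q=2$, so that $X=X^{2p}/w_2$.

\begin{lem}\label{pair}
For every odd prime $\ell$ there is an integer $k>0$ such that $2$ splits in
neither $\QQ(\sqrt{-k})$ nor $\QQ(\sqrt{-2k})$, and each of these two fields
contains an algebraic integer of norm $\ell$ or $2\ell$.
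\end{lem}

\begin{proof}
If $\ell\not\equiv7\bmod8$, take $k=\ell$, with the elements $\sqrt{-\ell}$
and $\sqrt{-2\ell}$.

Suppose that $\ell\equiv7\bmod8$. Then $\ell$ splits in $\ZZ[\sqrt2]$, which
is principal and contains the unit $\eta=1+\sqrt2$ of norm $-1$. So
$\ell=c^2-2b^2$ is the norm of a totally positive element
$\alpha=c+b\sqrt2$. After multiplying by a power of $\eta^2$, we may assume
that $\eta^{-1}\leq\alpha/\sqrt\ell\leq\eta$. Then
$$2c=\alpha+\ell/\alpha\leq(\eta+\eta^{-1})\sqrt\ell=2\sqrt{2\ell}.$$
Put $k=2\ell-c^2\geq0$. As $c$ is odd, $k\equiv1\bmod4$. Hence $k>0$, and $2$
ramifies in both fields. Finally, the elements $c+\sqrt{-k}$ and
$2b+\sqrt{-2k}$ have norms
$$c^2+k=2\ell\qquad\mbox{and}\qquad
4b^2+2k=2(c^2-\ell)+2(2\ell-c^2)=2\ell.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Condition 1 of Theorem \ref{rsy} says that $p\equiv\pm3\bmod8$, so assume
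this. The first alternative of condition 2 holds if $p\equiv3\bmod8$, and the
second holds if $p\equiv5\bmod8$.

Let $\ell\nmid2p$ be prime and let $k$ be given by Lemma \ref{pair}. Since $2$
is not a square in $\QQ_p$, the numbers $-k$ and $-2k$ are not both squares in
$\QQ_p$. One of the two fields of the lemma therefore splits $B_{2p}$, and
condition 3 holds. Thus $X(\Ad_\QQ)\neq\emptyset$. For large $p$, Theorem
\ref{general} gives $X(\Ad_\QQ)^{\Br}=\emptyset$.
\end{proof}

\begin{rem}
If $p\equiv3\bmod8$, the curve $X$ has a rational divisor of degree one, so
the lack of rational points is not due to its index. Indeed, the class number
$h$ of $\QQ(\sqrt{-p})$ is odd, and $X^{2p}$ has $2h$ points with complex
multiplication by the maximal order of this field (\cite{RSY}, section 4). The
involution $w_2$ fixes none of them, so their image is a rational divisor of
degree $h$. The two points with complex multiplication by $\ZZ[i]$ give a
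rational divisor of degree $2$.
\end{rem}

\begin{rem}
A simpler device, with three fields instead of two, gives an infinite family
among the curves $X^D$ themselves over the fixed field $K=\QQ(\sqrt{-6})$.
Suppose that all primes dividing $D$ are congruent to $23$ modulo $24$. Then
$B_D$ is split by $K$ and by $\QQ(\sqrt{-j})$ for $j=1,2,3$. These last three
fields have class number one, so $X^D$ has special points over each of them.
The $K(\sqrt{-j})$ are the three quadratic subextensions of a biquadratic
extension of $K$ which is unramified outside $2$. Hence every place $v\nmid2$
splits in one of them, and $X^D(K_v)\neq\emptyset$. The element $1+i$ of norm
$2$ shows that $X^D(\QQ_2)\neq\emptyset$ (\cite{RSY}, Lemma 1.2 and Corollary
2.4). Now Jordan proved that, for an imaginary quadratic field $K$ of class
number greater than one, only finitely many $B_D$ split by $K$ have
$X^D(K)\neq\emptyset$ (\cite{Jordan}, Theorem 6.6). So all but finitely many
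of these $X^D$ violate the Hasse principle over $\QQ(\sqrt{-6})$.
\end{rem}

We end with the effective form of our result, which does not use Siegel's
theorem.

\begin{thm}
In each of the following cases the curve $X=X^{2p}/w_2$ satisfies
$X(\Ad_K)\neq\emptyset$ and $X(\Ad_K)^{\Br}=\emptyset$.
\begin{enumerate}
\item $K=\QQ$, and $p\equiv3,5,13,19,27$ or $45\bmod56$, with $p>19$ and
$p\neq131$.
\item $K$ is any number field of odd degree $d$, and $p$ lies in one of the
same six classes, with $p>(2\cdot7^{24d})^{2^d}$.
\item $K$ is any number field of odd discriminant, and $p$ belongs to a
certain set of primes of positive density depending on $K$.
\end{enumerate}
\end{thm}

\begin{proof}
In every case we shall have $p\equiv\pm3\bmod8$, so that adelic points exist
by Theorem \ref{main}. The six classes modulo $56$ are those for which, in
addition, $\leg p7=-1$. For these, $7$ is critical by Lemma \ref{critical}.
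Case 2 now follows from Proposition \ref{odd}.

For case 1, suppose that $X(\Ad_\QQ)^{\Br}\neq\emptyset$ and apply Corollary
\ref{cong} with $\ell=7$. Then
$$k\in\{1,\,2,\,4,\,8,\,9,\,16,\,18,\,25\},$$
and $\zeta^{12}=1$ because $8\nmid p+1$. If the order of $\zeta$ is not $12$,
then $p$ divides $k-7u$ for some $u\in\{0,1,2,3,4\}$. This gives $p<28$, hence
$p\leq19$ in our classes. If the order is $12$, then $p\equiv11\bmod12$, and
$p$ divides $(k-14)^2-147$. For the eight values of $k$, this number is
$$22,\ -3,\ -47,\ -111,\ -122,\ -143,\ -131,\ -26.$$
So $p\in\{11,47,131\}$, and only $131$ lies in our classes.

In case 3, the Galois closure $\tilde K$ of $K$ is unramified at $2$. By
Chebotarev's theorem there is a prime $\ell\equiv7\bmod8$ which splits
completely in $\tilde K$. Choose a prime $\mathfrak l$ of $K$ above $\ell$,
and write $\mathfrak l^h=(a)$ with $h\geq1$. As $\tilde K$ is unramified at
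$2$ and $\ell$, it is linearly disjoint from the field of $8\ell$-th roots of
unity. The primes $p\equiv3\bmod8$ which split completely in $\tilde K$ and
satisfy $\leg p\ell=-1$ therefore have positive density.

For such a prime $p$, the prime $\ell$ is critical and $a$ satisfies the
hypotheses of Proposition \ref{recip}. A point of $X(\Ad_K)^{\Br}$ would thus
give an imaginary quadratic integer $\pi$, of norm $n\in\{\ell,2\ell\}$ and
trace $t\neq0$, such that $(\pi/\ol\pi)^{24h}\equiv1$ modulo a prime above
$p$. The number $t^2/n$ is not an integer, so $\pi/\ol\pi$ is not a root of
unity. There are only finitely many possibilities for $\pi$, so this can
happen for only finitely many $p$.
\end{proof}

\end{document}
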